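\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[unicode=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LB}{\mathrm{lb}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\price}{\operatorname{price}}
\newcommand{\drop}{\operatorname{drop}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cvrpmd}{\textsc{CVRP-MD}\xspace}

\title{Approximating Multiple-Depot Capacitated Vehicle Routing\\ via Greedy Loop Selection}
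\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Capacitated Vehicle Routing with Multiple Depots} (\cvrpmd) asks for a cheapest set of tours serving all clients in a metric space, where a tour serves at most $k$ clients and must return to the depot it left from. We give a deterministic $3.118$-approximation for arbitrary capacity and any number of depots. This improves on the ratio $3.9365$ of Friggstad and M\"omke and on the more recent ratio $10/3$ of Zhao and Xiao.
\end{abstract}

\section{Introduction}

An instance of \emph{Capacitated Vehicle Routing with Multiple Depots} (\cvrpmd) consists of clients $C$, depots $R$, a metric $c$ on $C\cup R$ and a capacity $k$. A tour leaves some depot, serves at most $k$ clients, and returns to the same depot. We want to serve every client with tours of minimum total cost. Both $k$ and $|R|$ are part of the input.

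The problem models distribution from several warehouses; see \cite{MJI15} for a survey of applied work. It is APX-hard already with one depot and $k=3$ \cite{AKTT97}. Li and Simchi-Levi \cite{LS90} obtained the ratio $2\alpha+1$ from any $\alpha$-approximation for the Traveling Salesman Problem (TSP), and Harks, K\"onig and Matuschke \cite{HKM13} obtained the ratio $4$ from a spanning forest. Building on \cite{BTV23}, Zhao and Xiao \cite{ZX23} reached $4-1/1500$. Friggstad and M\"omke \cite{FM26} then gave a randomized $3.9365$-approximation by LP rounding. The best ratio in the literature is $10/3$, due to Zhao and Xiao \cite{ZX26}, who also give a $2$-approximation for a single depot.

We prove the following.

\begin{theorem}\label{thm:main}
\cvrpmd has a deterministic polynomial-time $3.118$-approximation algorithm.
\end{theorem}

The proof is self-contained except for one classical result: given two matroids on a weighted ground set, a minimum-weight common independent set of a prescribed size can be found in polynomial time \cite{Edm79}.

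\subsection{Notation and Preliminaries}

Let $V=C\cup R$. The sets $C$ and $R$ are disjoint, but distinct vertices may be at distance $0$. Write $d(u)=\min_{r\in R}c(u,r)$ and note that $|d(u)-d(u')|\le c(u,u')$. A client with $d(u)=0$ can be served for free, so we assume $d(u)>0$ for all $u\in C$. We also assume $1\le k\le |C|$. Functions on edges or arcs extend to sets and paths by summation. We write $P[a,b]$ for the subpath from $a$ to $b$ of a path or tree $P$.

Fix an optimal solution $\OPT$ of cost $\opt$. After shortcutting, the client sets $C_T$ of its tours $T$ are nonempty and partition $C$, and each tour visits only one depot. Let $v_T$ be a client of $T$ maximizing $d$. For $C'\subseteq C$ put
\[
\ell(C')=\frac2k\sum_{u\in C'}d(u),\qquad \LB=\ell(C),\qquad \Delta=\sum_{T\in\OPT}2d(v_T).
\]
The quantity $\LB$ is the usual \emph{radial lower bound}.

\begin{lemma}[Haimovich, Rinnooy Kan \cite{HR85}]\label{lem:lb}
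$\LB\le\Delta\le\opt$.
\end{lemma}
\begin{proof}
For $T\in\OPT$ we have $\ell(C_T)\le 2d(v_T)$ because $|C_T|\le k$. We have $2d(v_T)\le c(T)$ because $T$ travels from a depot to $v_T$ and back. Sum over $T$.
\end{proof}

\subsection{Review of Previous Approximations}

\noindent{\bf Tree Splitting} by Harks, K\"onig and Matuschke \cite{HKM13}.\\
A cheapest spanning forest rooted at $R$ is cut into edge-disjoint pieces with at most $k$ clients each, so that every piece without a depot has at least $k/2$ clients. Each piece is joined to a nearest depot and doubled. The cost is at most $2\cdot\opt+2\cdot\LB$.

\medskip
\noindent{\bf Tour Splitting} by Li and Simchi-Levi \cite{LS90}.\\
A TSP tour in the metric with $R$ contracted is cut into segments of $k$ clients. The ends of a segment may be close to different depots, so the vehicle traverses its segment twice. The cost is at most twice that of the TSP tour, plus $\LB$.

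\medskip
\noindent{\bf LP Rounding} by Friggstad and M\"omke \cite{FM26}.\\
Their relaxation models a tour as two paths from its depot to its farthest client. They sample paths from an LP solution and, following \cite{BFMS25}, attach the remaining clients by a forest. When pruning this forest they may fill a vehicle with one group of subtrees and part of a second group, whose edges are then used again later.

\medskip
\noindent{\bf Matroid Parity} by Zhao and Xiao \cite{ZX26}.\\
For a single depot they find a TSP tour of cost at most $2\cdot\opt-\Delta$. A matroid parity computation selects a forest together with cycles through the depot, each closed at two copies of a client, and only the edges outside these cycles are doubled. With such a tour in the contracted metric, tour splitting costs at most $4\cdot\opt-\LB$. The smaller of this and the tree splitting bound is at most $\frac{10}3\cdot\opt$.

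\subsection{Our Approach}

Like \cite{FM26}, we cover some clients by paths from the depots, attach the others by trees, prune the trees, and split what remains into tours. Our paths come in pairs that start at the same depot and end at the same client. We call such a pair a \emph{loop}. A vehicle can go out on one path and come back on the other, so a loop is cheaper to serve than two separate paths.

We direct all edges away from the depots. The \emph{regret} of an arc is its length minus the progress it makes in $d$. The cost of our tours is charged as follows.
\begin{itemize}
\item A tree arc pays twice its length plus its regret.
\item A loop pays at most its length plus twice its regret.
\item A client pays $4/3$ times its share of $\LB$.
\end{itemize}
Without loops these charges give the ratio $10/3$. The gain comes from choosing the loops well.

\medskip
\noindent{\bf Selecting Loops}\\
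We use a relative greedy algorithm in the sense of Zelikovsky \cite{Zel96}: repeatedly add the loop with the best ratio between its price and the decrease it causes in the charge for the trees. Candidate loops are computed by matroid intersection, adapting the two-copy construction of \cite{ZX26}. This computation optimizes the loop and the trees together, and it may return a loop much longer than the optimal tour we compare it with. We therefore confine the loop to a neighborhood of that tour by guessing a constant number of its vertices, a device familiar from \cite{AK06}. Inside such a neighborhood a vehicle can return to a depot cheaply even if the loop is long. The dual of the branching problem shows that the confinement costs nothing in the final bound.

\medskip
\noindent{\bf New Tree and Tour Splitting}\\
When two subtrees together exceed the capacity, we either serve the larger one or, as in \cite{FM26}, serve one of them together with part of the other. A potential function shows that the reuse of arcs can be paid for by their regret and by the radial charge. The potential left at the end pays for splitting the loops.

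\section{\cvrpmd Algorithm}

We first define branchings and loops. The algorithm is assembled in Section~\ref{sec:summary}, and three proofs are postponed to Section~\ref{sec:analysis}.

The \emph{regret} and the \emph{weight} of an arc $(a,u)$ are
\[
\reg(a,u)=c(a,u)+d(a)-d(u)\ge0,\qquad w(a,u)=2c(a,u)+\reg(a,u).
\]
For one depot, $\reg$ is the regret metric used in \cite{FS14}. A directed path $P$ from $a$ to $u$ has $\reg(P)=c(P)+d(a)-d(u)$.

For $U\subseteq C$, a \emph{branching for $U$} is a set of arcs on $V$ with no directed cycle, with exactly one arc entering each vertex of $U$ and no arc entering any other vertex. It is a collection of out-trees rooted at the vertices of $V\setminus U$. Let $f(U)$ be the minimum weight of a branching for $U$. The classical primal-dual algorithm for branchings \cite{Edm67,Ful74} produces one dual solution that describes $f(U)$ for all $U$ simultaneously.

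\begin{lemma}\label{lem:dual}
There are values $y_S\ge0$, for $\emptyset\ne S\subseteq C$, such that
\begin{enumerate}
\item[(a)] $\sum_{S:\,e\text{ enters }S}y_S\le w(e)$ for every arc $e$, and
\item[(b)] $f(U)=\sum_{S\subseteq U}y_S$ for every $U\subseteq C$.
\end{enumerate}
A minimum-weight branching for any $U$ can be computed in polynomial time.
\end{lemma}
We include the proof in Section~\ref{sec:dual}.

A \emph{loop} $L$ with depot $r\in R$ and \emph{apex} $v\in C$ is a pair of directed paths $P_1,P_2$, where $P_i$ goes from $r$ to a new copy $v_i$ of $v$. The interior vertices of the two paths are clients, all distinct, and $C_L$ denotes their set. The client $v$ itself may or may not belong to $C_L$. We have
\begin{equation}\label{eq:loop}
\reg(L)=c(L)-2d(v),\qquad w(L)=4d(v)+3\reg(L).
\end{equation}

For two vertices $a,b$, the extra cost of connecting them to a common depot, rather than each to its nearest depot, is
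\[
h(a,b)=\min_{r\in R}\{c(r,a)+c(r,b)\}-d(a)-d(b)\ge0 .
\]
For $Z\subseteq V$ let $h(Z)=\max_{a,b\in Z}h(a,b)$. For a loop, define
\[
h(L)=h(C_L\cup\{r,v\}),\qquad \price(L)=2d(v)+2\reg(L)+h(L)>0 .
\]

\begin{lemma}\label{lem:h}
Every loop satisfies $h(L)\le\reg(L)$.
\end{lemma}
\begin{proof}
If $a$ lies on $P_1$ and $b$ on $P_2$, the depot $r$ of $L$ shows that $h(a,b)\le\reg(P_1[r,a])+\reg(P_2[r,b])$. If $a$ and $b$ lie on $P_i$ in this order, a depot nearest to $a$ shows that $h(a,b)\le c(a,b)+d(a)-d(b)\le\reg(P_i[a,b])$.
\end{proof}

Cutting $T\in\OPT$ at $v_T$ gives a loop $L_T$ with apex $v_T$, client set $C_T$ and length $c(T)$; we make $v_T$ the last interior vertex of $P_1$. By \eqref{eq:loop}, the loops $L_T$ have total regret $\opt-\Delta$. Their total weight is
\[
W:=2\Delta+3(\opt-\Delta).
\]

\subsection{Step: Generating Candidate Loops}\label{sec:cand}

\begin{lemma}\label{lem:oracle}
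Given $r\in R$, $v\in C$ and $Y\subseteq C$, we can find in polynomial time a loop $L$ that minimizes $w(L)+f(Y\setminus C_L)$ among the loops with depot $r$, apex $v$ and $C_L\subseteq Y$.
\end{lemma}
\begin{proof}
Build a digraph on $Y\cup\{o,r_1,r_2,v_1,v_2\}$, where $r_1,r_2$ are copies of $r$ and $v_1,v_2$ are copies of $v$. For distinct $u,u'\in Y$ include the arc $(u,u')$. For $u\in Y$ and $i,j\in\{1,2\}$ include $(r_i,u)$, $(u,v_j)$ and $(r_i,v_j)$. These arcs have their weight $w$. For each $u\in Y$ also include an arc $(o,u)$ of weight $\min_{a\in V\setminus Y}w(a,u)$.

An arc set is independent in the first matroid if it enters every vertex at most once. It is independent in the second if it becomes an undirected forest when $o,v_1,v_2$ are identified. Let $F$ be a minimum-weight common independent set with $|Y|+2$ arcs.

Take any admissible loop $L$ and a minimum-weight branching for $Y\setminus C_L$. Start $P_i$ at $r_i$, and replace each branching arc whose tail is outside $Y$ by the arc from $o$ with the same head. This gives three out-trees, rooted at $o,r_1,r_2$, with $v_i$ in the tree of $r_i$. They form a common independent set with $|Y|+2$ arcs. Hence $F$ exists and weighs at most $w(L)+f(Y\setminus C_L)$.

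Conversely, $F$ enters every vertex of $Y\cup\{v_1,v_2\}$ exactly once. After the identification there are $|Y|+3$ vertices, so $F$ becomes a spanning tree. Before the identification, $F$ is therefore a forest with three components, containing $o$, $v_1$ and $v_2$ respectively. As in-degrees are at most one, each component is an out-tree, and the three roots must be $o,r_1,r_2$. So the components of $v_1$ and $v_2$ are rooted at the two copies of $r$. The paths from these roots to $v_1$ and $v_2$ form an admissible loop $L'$. The other arcs of $F$, with their original tails restored, form a branching for $Y\setminus C_{L'}$. Thus $w(L')+f(Y\setminus C_{L'})$ is at most the weight of $F$, and we return $L'$.
\end{proof}

Let $N$ be a constant, which we will set to $12000$, and let $\eps=4/N$. A \emph{region} is a union of at most $N$ closed balls in $V$ with a common radius, where the radius is one of the distances $c(a,b)$. There are $|V|^{O(N)}$ regions.

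\begin{lemma}\label{lem:region}
For each $T\in\OPT$ some region $Z_T$ contains all vertices of $T$ and has $h(Z_T)\le\reg(L_T)+\eps\cdot c(T)$.
\end{lemma}
\begin{proof}
View $T$ as a closed curve and cut it into $N$ half-open intervals of length $c(T)/N$. Choose one center from each interval that contains a vertex. Let $\rho\le c(T)/N$ be the largest distance from a vertex of $T$ to its nearest center, and let $Z_T$ be the union of the balls of radius $\rho$ around the centers. Any two centers $a,b$ have $h(a,b)\le\reg(L_T)$ by Lemma~\ref{lem:h}. Moving one argument of $h$ a distance of at most $\rho$ changes its value by at most $2\rho$. Hence $h(Z_T)\le\reg(L_T)+4\rho$.
\end{proof}

Let $U$ be the set of clients that are not yet on a selected loop. The \emph{candidates for $U$} are the loops returned by Lemma~\ref{lem:oracle} with $Y=Z\cap U$, over all regions $Z$, depots $r\in Z$ and clients $v\in Z$. For a candidate $L$ define
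\[
\drop(L)=f(U)-f(U\setminus C_L).
\]

\subsection{Step: Selecting Loops Greedily}\label{sec:greedy}

Start with $U=C$. As long as some candidate has $\price(L)<\drop(L)$, select one that minimizes $\price(L)/\drop(L)$ among these, and remove $C_L$ from $U$. Every selected loop has $C_L\neq\emptyset$, so there are at most $|C|$ iterations.

For the analysis, put
\[
K:=\Delta+3(\opt-\Delta)+\eps\cdot\opt,
\]
and let $\sigma$ be the sum of $y_S$ over the sets $S$ that meet at least two tours of $\OPT$. Clearly $\sigma\le f(C)$. The loop $L_T$ starts at a depot, so it enters every set $S$ that meets $C_T$. Lemma~\ref{lem:dual} therefore gives
\begin{equation}\label{eq:sigma}
f(C)+\sigma\le W,\qquad\text{and}\qquad \sum_{T\in\OPT}f(C_T\cap U)\ge f(U)-\sigma\quad\text{for all }U\subseteq C .
\end{equation}

\begin{lemma}\label{lem:good}
If $\mu\in[2/3,1]$ and $\mu\cdot(f(U)-\sigma)\ge K$, then some candidate $L$ for $U$ satisfies $\price(L)\le\mu\cdot\drop(L)$.
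\end{lemma}
\begin{proof}
Fix $T\in\OPT$. Let $L$ be the candidate for the region $Z_T$, the depot of $T$ and the apex $v_T$. Put $Y=Z_T\cap U$ and $Q=C_T\cap U\subseteq Y$. Shortcutting $L_T$ past the clients outside $U$ does not increase its length and hence, by \eqref{eq:loop}, does not increase its weight. The optimality of $L$ gives
\[
w(L)+f(Y\setminus C_L)\le w(L_T)+f(Y\setminus Q).
\]
By Lemma~\ref{lem:dual}(b), $\drop(L)$ is the sum of $y_S$ over the sets $S\subseteq U$ that meet $C_L$. It is therefore at least $f(Y)-f(Y\setminus C_L)$. The same formula shows $f(Y)-f(Y\setminus Q)\ge f(Q)$. Since $L$ and $L_T$ have the same apex, we obtain
\[
\drop(L)\ \ge\ w(L)-w(L_T)+f(Q)\ =\ 3\reg(L)-3\reg(L_T)+f(Q).
\]
Consequently,
\begin{align*}
\price(L)-\mu\cdot\drop(L)
&\le 2d(v_T)+(2-3\mu)\reg(L)+h(L)+3\mu\reg(L_T)-\mu f(Q)\\
&\le 2d(v_T)+3(1-\mu)\,h(L)+3\mu\reg(L_T)-\mu f(Q)\\
&\le 2d(v_T)+3\reg(L_T)+\eps\cdot c(T)-\mu f(Q).
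\end{align*}
The second line uses $2-3\mu\le0$ and Lemma~\ref{lem:h}. The third uses $h(L)\le h(Z_T)$, Lemma~\ref{lem:region} and $0\le3(1-\mu)\le1$.

Summed over $T\in\OPT$, the last expression is at most $K-\mu\cdot(f(U)-\sigma)\le0$, by \eqref{eq:sigma}. So the left side is nonpositive for at least one $T$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $\mathcal L$ be the set of selected loops and $U^*$ the final value of $U$. For every $\gamma$ with $0<\gamma\le\ln(3/2)$,
\[
\sum_{L\in\mathcal L}\price(L)+f(U^*)\le\gamma\cdot K+e^{-\gamma}\cdot W .
\]
\end{lemma}
\begin{proof}
Define $\psi(t)=1$ for $t\le K$ and $\psi(t)=\max\{e^{-\gamma},K/t\}$ for $t>K$. This function is nonincreasing with values in $[2/3,1]$.

Suppose $L$ is selected when the current set is $U$. Then $\price(L)\le\psi(f(U)-\sigma)\cdot\drop(L)$. This follows from Lemma~\ref{lem:good} if $f(U)-\sigma>K$, and from $\price(L)<\drop(L)$ otherwise. By monotonicity,
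\[
\price(L)\le\int_{f(U\setminus C_L)}^{f(U)}\psi(t-\sigma)\,dt .
\]
At termination $f(U^*)-\sigma\le K$, since otherwise Lemma~\ref{lem:good} would apply with some $\mu<1$ and the algorithm would continue. Thus $f(U^*)=\int_0^{f(U^*)}\psi(t-\sigma)\,dt$. Adding up,
\[
\sum_{L\in\mathcal L}\price(L)+f(U^*)\le\int_0^{f(C)}\psi(t-\sigma)\,dt
=\sigma+\int_0^{f(C)-\sigma}\psi(t)\,dt\le\int_0^{f(C)+\sigma}\psi(t)\,dt,
\]
where the last step uses $\psi\ge1/2$. By \eqref{eq:sigma} the right side is at most
\[
\int_0^W\psi(t)\,dt\le e^{-\gamma}W+\int_0^\infty\bigl(\psi(t)-e^{-\gamma}\bigr)\,dt .
\]
The last integrand vanishes for $t\ge e^\gamma K$, and its integral is $K+\gamma K-e^{-\gamma}\cdot e^\gamma K=\gamma K$.
\end{proof}

\subsection{Algorithm Summary}\label{sec:summary}

Algorithm~\ref{alg:full} lists all steps. The next two subsections describe how the loops and the branching are turned into tours.

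\begin{algorithm}[ht]
\caption{Approximating \cvrpmd}\label{alg:full}
\begin{algorithmic}
\STATE $U\gets C$ and $\mathcal L\gets\emptyset$
\WHILE{some candidate $L$ for $U$ has $\price(L)<\drop(L)$}
\STATE Choose such a candidate with minimum $\price(L)/\drop(L)$.
\STATE $\mathcal L\gets\mathcal L\cup\{L\}$ and $U\gets U\setminus C_L$
\ENDWHILE
\STATE $A\gets$ a minimum-weight branching for $U$
\STATE Prune every tree of $A$ to one bundle at its root (Section~\ref{sec:pruning}).
\STATE Serve each bundle at a depot with one tour.
\FOR{each $L\in\mathcal L$}
\STATE Serve the bundles at the clients of $L$ (Section~\ref{sec:final}).
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Step: Tree Pruning}\label{sec:pruning}

The trees of $A$ are rooted at depots and at clients of the selected loops. A tree may consist of its root alone.

A \emph{bundle at $a$} is a nonempty set $B$ of at most $k$ unserved clients in the subtree of $A$ rooted at $a$. It may contain $a$ itself. We use the following notation.
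\begin{itemize}
\item $E(B)$ is the set of arcs on the paths $A[a,x]$ for $x\in B$.
\item For $e\in E(B)$, $m_e$ is the number of clients of $B$ below $e$, divided by $k$.
\item For $x\in B$, $d_a(x)$ is the minimum of $d$ over the vertices of $A[a,x]$.
\item $\low_a(B)=\min_{x\in B}d_a(x)$. Note that $\low_a(B)\le d(a)$.
\end{itemize}
To serve $B$, join a vertex attaining $\low_a(B)$ to its nearest depot, double this edge and $E(B)$, and shortcut. This gives a tour of cost at most $2t_a(B)$, where
\[
t_a(B)=c(E(B))+\low_a(B).
\]
With $\varphi(m)=\min\{\frac12,\frac43m\}$, the \emph{potential} of $B$ is
\[
\Phi_a(B)=\sum_{e\in E(B)}c(e)\bigl(1+\varphi(m_e)\bigr)+\frac4{3k}\sum_{x\in B}d_a(x)+\frac12\bigl(d(a)-\low_a(B)\bigr).
\]
The first term pays for using and reusing arcs, and the second for reaching a depot. The third is needed when $B$ is closer to the depots than $a$ is.

Pruning has two operations. The first moves a bundle to the parent vertex.

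\begin{lemma}\label{lem:lift}
If $(a,u)\in A$ and $B$ is a bundle at $u$, then $\Phi_a(B)\le\Phi_u(B)+\frac12w(a,u)$.
\end{lemma}
\begin{proof}
Let $m=|B|/k$. The first term of the potential grows by $c(a,u)(1+\varphi(m))$.

If $d(a)\ge d(u)$, then $d_a(x)=d_u(x)$ for all $x\in B$. The second term is unchanged and the third grows by $\frac12(d(a)-d(u))$. As $\varphi(m)\le\frac12$, the total increase is at most $c(a,u)+\frac12\reg(a,u)=\frac12w(a,u)$.

If $d(a)<d(u)$, let $\theta=\max\{\low_u(B),d(a)\}$, so $d(a)\le\theta\le d(u)$. For each $x\in B$ we have $d_u(x)-d_a(x)\ge\theta-d(a)$. Hence the second term falls by at least $\frac43m(\theta-d(a))$. The third term falls by exactly $\frac12(d(u)-\theta)$. Together they fall by at least $\varphi(m)(d(u)-d(a))$. The total increase is at most $c(a,u)+\varphi(m)\reg(a,u)\le\frac12w(a,u)$.
\end{proof}

The second operation combines two bundles $B_1,B_2$ at $a$ that share no client and no arc. If $|B_1|+|B_2|\le k$, we take their union, and $\Phi_a(B_1\cup B_2)\le\Phi_a(B_1)+\Phi_a(B_2)$ holds term by term. Otherwise we serve the set $S$ given by the next lemma and keep $B'$.

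\begin{lemma}\label{lem:merge}
Let $B_1,B_2$ be bundles at $a$ with no common client or arc, and suppose $|B_1|+|B_2|>k$. In polynomial time we can partition $B_1\cup B_2$ into bundles $S$ and $B'$ at $a$ with
\[
t_a(S)+\Phi_a(B')\le\Phi_a(B_1)+\Phi_a(B_2).
\]
\end{lemma}
The proof is in Section~\ref{sec:merge}.

We process each tree from the leaves to the root. At a vertex $a$ we collect the bundles moved up from its children, together with $\{a\}$ if $a$ is a client, and combine them two at a time. Each tree that contains a client ends with exactly one bundle $B_a$ at its root $a$.

\begin{corollary}\label{cor:pruning}
The cost of the tours formed during pruning, plus $2\sum_a\Phi_a(B_a)$ taken over the final bundles, is at most $w(A)+\frac43\cdot\LB$.
\end{corollary}
\begin{proof}
Track the cost of the tours formed so far plus twice the potential of the current bundles. Creating $\{a\}$ adds $\frac43\ell(\{a\})$. Moving a bundle across an arc $e$ adds at most $w(e)$, and this happens once per arc. Combining bundles adds nothing.
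\end{proof}

\subsection{Step: Forming the Final Tours}\label{sec:final}

A final bundle $B_a$ at a depot has $\low_a(B_a)=0$, so we can serve it at cost at most $2t_a(B_a)\le2\Phi_a(B_a)$.

Now consider a selected loop $L=(P_1,P_2)$ with depot $r$ and apex $v$. Each $a\in C_L$ carries a bundle $B_a$. Define
\[
\chi(B_a)=\frac1k\sum_{x\in B_a}\bigl(d(a)+c(A[a,x])\bigr)=\frac{|B_a|}{k}\,d(a)+\sum_{e\in E(B_a)}c(e)\,m_e .
\]
If $\low_a(B_a)\le\chi(B_a)$, we serve $B_a$ with its own tour. The other bundles are \emph{kept}.

For $i=1,2$, list the clients of the kept bundles on $P_i$. The bundles appear in order from the apex to the depot, and the clients within a bundle appear in depth-first order. Choose an offset $\tau_1\in\{0,\dots,k-1\}$ and set $\tau_2=k-1-\tau_1$. The first $\tau_i$ clients of list $i$, or all of them if there are fewer, form its \emph{head}. The rest of the list is cut into consecutive \emph{blocks} of $k$ clients, the last possibly shorter. The first client of a block is its \emph{leader}. We form two kinds of tours.
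\begin{itemize}
\item {\bf Block tours.} Suppose a block of list $i$ has its leader in $B_a$ and its last client in $B_b$. Take $P_i[b,a]$, the paths of $A$ from $P_i$ to the clients of the block, and an edge from $b$ to its nearest depot. Double these edges and shortcut to a tour serving the block.
\item {\bf The main tour.} Let $a_i$ be the vertex of $P_i$ whose bundle contains the first leader of list $i$, or $a_i=r$ if the list has no block. Let $r'$ be a depot attaining the minimum in $h(a_1,a_2)$. Go from $r'$ directly to $a_1$, along $P_1$ to the apex, backwards along $P_2$ to $a_2$, and directly to $r'$. This walk passes the root of every bundle that meets a head. Add two copies of each arc of $A$ that lies between such a root and a client of a head. Shortcut to a tour serving the two heads, which have at most $k-1$ clients in total.
\end{itemize}
We try all $k$ offsets and keep the cheapest outcome.

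\begin{lemma}\label{lem:final}
The tours formed for $L$, including those for bundles that are not kept, cost at most $\price(L)+2\sum_{a\in C_L}\Phi_a(B_a)$.
\end{lemma}
The proof is in Section~\ref{sec:finalproof}.

\subsection{Approximation Guarantee Analysis}

Every client is served during pruning or belongs to a final bundle, and every tour serves at most $k$ clients. So the solution is feasible. By Corollary~\ref{cor:pruning} and Lemma~\ref{lem:final}, its cost is at most
\begin{equation}\label{eq:total}
\sum_{L\in\mathcal L}\price(L)+w(A)+\frac43\cdot\LB .
\end{equation}
Since $w(A)=f(U^*)$, Lemmas~\ref{lem:lb} and~\ref{lem:greedy} bound this by
\[
\gamma K+e^{-\gamma}W+\frac43\Delta
=\Bigl(\gamma+2e^{-\gamma}+\frac43\Bigr)\cdot\Delta+3\bigl(\gamma+e^{-\gamma}\bigr)\cdot(\opt-\Delta)+\gamma\eps\cdot\opt .
\]
Take $\gamma=0.294<\ln(3/2)$. Then $e^{-\gamma}<0.74528$, so
\[
\gamma+2e^{-\gamma}+\tfrac43<3.1179\qquad\text{and}\qquad 3(\gamma+e^{-\gamma})<3.1179 .
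\]
With $N=12000$ we have $\eps=1/3000$ and $\gamma\eps<0.0001$. As $0\le\Delta\le\opt$, the cost is at most $3.118\cdot\opt$.

The algorithm is deterministic. It solves $|V|^{O(N)}$ matroid intersection and branching problems, and its other steps take polynomial time. This proves Theorem~\ref{thm:main}.

\subsection{Limitations and Further Improvements}

The exponent in the running time is very large because we enumerate regions. For general $N$ the same proof gives the ratio $3.1179+1.2/N$ in time $|V|^{O(N)}$ times a polynomial in the input size.

A natural target is the ratio $3$, which corresponds to paying $2\cdot\opt$ for doubled trees and paying the radial lower bound once. We do not reach it. The loss is the coefficient $4/3$ in \eqref{eq:total}: since $f(C)+\LB\le W+\Delta=3\cdot\opt$, a coefficient of $1$ would suffice even without loops. We do not know whether \cvrpmd has a $3$-approximation.

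\section{Completing the Analysis}\label{sec:analysis}

\subsection{Proof of Lemma \ref{lem:dual}}\label{sec:dual}

Start with $y=0$ and with the partition of $C$ into singletons. Call an arc \emph{tight} if it satisfies (a) with equality. Whenever a part $S$ has no chosen arc, raise $y_S$, possibly by zero, until some arc entering $S$ is tight, and choose this arc for $S$. Whenever the chosen arcs form a directed cycle of parts, merge these parts into a new part, which has no chosen arc yet. After fewer than $|C|$ merges, every part has a chosen arc and these arcs form no cycle of parts. Property (a) holds throughout, and tight arcs stay tight. Let $\mathcal F$ be the laminar family of all sets that were ever parts. Only these can have $y_S>0$.

A branching for $U$ enters every nonempty $S\subseteq U$, since otherwise it would contain a cycle inside $S$. So (a) gives $f(U)\ge\sum_{S\subseteq U}y_S$. For the reverse inequality we use the following.

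\begin{claim}
For $S\in\mathcal F$ and $\emptyset\neq Q\subseteq S$ there is a branching for $S\setminus Q$, made of tight arcs inside $S$, with this property: a set $S'\in\mathcal F$ with $S'\subseteq S$ is entered exactly once if $S'\cap Q=\emptyset$, and is not entered otherwise.
\end{claim}
\begin{proof}
For a singleton take no arcs. Otherwise $S$ was formed from a cycle of parts. For each of these parts that misses $Q$, keep the cycle arc entering it, and apply induction to the part with the head of that arc in place of $Q$. For each part that meets $Q$, apply induction with its intersection with $Q$. At least one cycle arc is omitted, so the union has no cycle, and it enters each $S'$ as required.
\end{proof}

Now do the same with the final parts. For a final part $S\subseteq U$, keep its chosen arc and apply the claim with $Q$ consisting of the head of that arc. For any other final part $S$, apply the claim with $Q=S\setminus U$. The union is a branching for $U$ made of tight arcs. It enters each $S\in\mathcal F$ with $S\subseteq U$ once and enters no other set of $\mathcal F$. Its weight is therefore $\sum_{S\subseteq U}y_S$. This proves (b), and the construction takes polynomial time. \qed

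\subsection{Proof of Lemma \ref{lem:merge}}\label{sec:merge}

Let $p_i=|B_i|/k$, numbered so that $p_1\ge p_2$. If $p_1=1$, take $S=B_1$ and $B'=B_2$; this works because then $t_a(B_1)\le\Phi_a(B_1)$. So assume $\frac12<p_1<1$. Put $z=p_1+p_2-1$. Then $zk$ is an integer and $0<z<p_2$.

Arrange each $B_i$ in depth-first order and close this order into a cycle. We choose one of three options at random, and in each case $S=(B_1\cup B_2)\setminus B'$.
\begin{itemize}
\item Option 0, with probability $q_0=\frac{2p_1}{1+2p_1}$: let $B'=B_2$.
\item Option 1, with probability $q_1=\frac13$: let $B'$ be a uniformly random cyclic interval of $zk$ clients of $B_1$.
\item Option 2, with probability $q_2=\frac{2(1-p_1)}{3(1+2p_1)}$: let $B'$ be a uniformly random cyclic interval of $zk$ clients of $B_2$.
\end{itemize}
These probabilities sum to $1$. In options 1 and 2, the set $S$ has exactly $k$ clients and meets both $B_1$ and $B_2$.

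We show that the inequality of the lemma holds in expectation. There are at most $2k+1$ outcomes, so the algorithm can try them all. The set $B'$ is always contained in $B_1$ or in $B_2$, so the third term of $\Phi_a(B')$ is at most the third term for that bundle. The next two claims handle the other terms.

\begin{claim}
For $i\in\{1,2\}$ and $e\in E(B_i)$, let $m$ be the value of $m_e$ in $B_i$. The expected contribution of $e$ to $c(E(S))$ and to the first term of $\Phi_a(B')$ is at most $c(e)(1+\varphi(m))$ in total.
\end{claim}
\begin{proof}
Let $m'k$ be the number of clients of $B'$ below $e$. Let $X=1$ if both $S$ and $B'$ have a client below $e$, and $X=0$ otherwise. The contribution of $e$ is $c(e)(1+X+\varphi(m'))$, so we must show $\E[X+\varphi(m')]\le\varphi(m)$.

First condition on option $i$. The clients of $B_i$ below $e$ are consecutive in depth-first order. If $X=1$, one of the two boundaries of $B'$ falls into one of the $mk-1$ gaps between them. Each boundary is uniform among $p_ik$ gaps, so $\E[X]\le2m/p_i$. Also $\E[m']=mz/p_i$. Therefore
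\[
\E[X+\varphi(m')\mid\text{option }i]\le\min\Bigl\{\frac32,\ \frac43m\cdot\frac{3/2+z}{p_i}\Bigr\}\le\kappa_i\cdot\varphi(m)
\]
for any $\kappa_i\ge\max\{3,(3/2+z)/p_i\}$. We may take $\kappa_1=3$, because $\frac32+z=\frac12+p_1+p_2\le3p_1$. We may take $\kappa_2=\frac{3}{2(1-p_1)}\ge3$, because $p_2>1-p_1$ gives
\[
\frac{3/2+z}{p_2}=1+\frac{1/2+p_1}{p_2}\le1+\frac{1/2+p_1}{1-p_1}=\frac3{2(1-p_1)} .
\]

If $i=1$, then $X+\varphi(m')=0$ in options 0 and 2, and the expectation is at most $q_1\kappa_1\varphi(m)=\varphi(m)$. If $i=2$, then $X+\varphi(m')$ equals $\varphi(m)$ in option 0 and $0$ in option 1. The expectation is at most $(q_0+q_2\kappa_2)\varphi(m)=\varphi(m)$.
\end{proof}

\begin{claim}
$\E[\low_a(S)]\le\E\bigl[\frac4{3k}\sum_{x\in S}d_a(x)\bigr]$.
\end{claim}
\begin{proof}
Let $\alpha_i$ be the average of $d_a$ over $B_i$, and let $\alpha=\min\{\alpha_1,\alpha_2\}$. In option 0 we have $\low_a(S)\le\alpha_1$. In each of options 1 and 2, and for each $j$, the set $S\cap B_j$ has a fixed positive size and contains every client of $B_j$ with the same probability. The average of $d_a$ over this set thus has expectation $\alpha_j$, and it is an upper bound on $\low_a(S)$. Hence
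\[
\E[\low_a(S)]\le q_0\alpha_1+(1-q_0)\alpha .
\]

Let $s_j=\E[|S\cap B_j|]/k$. The right side of the claim equals $\frac43(s_1\alpha_1+s_2\alpha_2)$. We have
\[
s_1=\frac23p_1+\frac13(1-p_2)\ge\frac{1+p_1}3\ge\frac12,
\]
so $\frac43s_1\ge\frac23\ge q_0$. Moreover,
\[
s_1+s_2=q_0p_1+1-q_0=\frac{1+2p_1^2}{1+2p_1}\ge\frac34,
\]
where the inequality is equivalent to $(2p_1-1)(4p_1-1)\ge0$. It follows that
\[
\frac43(s_1\alpha_1+s_2\alpha_2)\ge q_0\alpha_1+\Bigl(\frac43(s_1+s_2)-q_0\Bigr)\alpha\ge q_0\alpha_1+(1-q_0)\alpha . \qedhere
\]
\end{proof}

By the first of these claims, the first terms of $\Phi_a(B_1)$ and $\Phi_a(B_2)$ pay in expectation for $c(E(S))$ and the first term of $\Phi_a(B')$. By the second, their second terms pay for $\low_a(S)$ and the second term of $\Phi_a(B')$. Thus $\E[t_a(S)+\Phi_a(B')]\le\Phi_a(B_1)+\Phi_a(B_2)$. \qed

\subsection{Proof of Lemma \ref{lem:final}}\label{sec:finalproof}

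Fix an offset. For an arc $e$ of a kept bundle, the clients of the bundle below $e$ are consecutive in their list. We say that $e$ is \emph{owned} by the head or block containing the first of them. A head owns every arc of $A$ that it uses, because it is a prefix of its list. If a block uses an arc of $A$ that it does not own, then its leader lies below this arc.

Consider a block of list $i$ with leader $x\in B_a$ and last client in $B_b$. Apart from twice the length of the arcs it owns, its tour costs at most
\[
2\bigl(d(b)+c(P_i[b,a])+c(A[a,x])\bigr)=2\reg(P_i[b,a])+2\bigl(d(a)+c(A[a,x])\bigr).
\]
The paths $P_i[b,a]$ of different blocks are arc-disjoint subpaths of $P_i[r,a_i]$.

Apart from twice the length of the arcs owned by the heads, the main tour costs at most
\[
h(a_1,a_2)+\sum_{i=1}^2\bigl(d(a_i)+c(P_i[a_i,v_i])\bigr)
\le h(L)+2d(v)+\sum_{i=1}^2\reg(P_i[a_i,v_i]).
\]
So the regret of each arc of $L$ is counted at most twice. The main tour and the block tours together cost at most
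\[
\price(L)+2\sum_{B_a\text{ kept}}\Bigl(c(E(B_a))+\sum_{\text{leaders }x\in B_a}\bigl(d(a)+c(A[a,x])\bigr)\Bigr).
\]

If $\tau_1$ is uniform on $\{0,\dots,k-1\}$, then so is $\tau_2$, and every listed client is a leader with probability exactly $1/k$. The inner sum then has expectation $\chi(B_a)$. Now add the tours for the bundles that are not kept. For the best offset the total is at most
\[
\price(L)+2\sum_{a\in C_L}\Bigl(c(E(B_a))+\min\{\low_a(B_a),\chi(B_a)\}\Bigr).
\]

It remains to show that each summand is at most $\Phi_a(B_a)$. Write $B=B_a$, $p=|B|/k$ and $q=\min\{1,\frac1{2p}\}$. Bounding the minimum by a convex combination gives
\begin{align*}
\min\{\low_a(B),\chi(B)\}&\le(1-q)\low_a(B)+q\,\chi(B)\\
&=\sum_{e\in E(B)}c(e)\,q\,m_e+(1-q+qp)\low_a(B)+qp\bigl(d(a)-\low_a(B)\bigr).
\end{align*}
We compare these three terms with those of $\Phi_a(B)-c(E(B))$.
\begin{itemize}
\item Since $m_e\le p$ and $qp\le\frac12$, we have $q\,m_e\le\min\{m_e,\frac12\}\le\varphi(m_e)$.
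\item We have $1-q+qp\le\frac43p$. For $p\le\frac12$ the left side is $p$. For $p>\frac12$ it is $\frac32-\frac1{2p}$, and the inequality becomes $8p^2-9p+3\ge0$, which holds because the discriminant is negative. So the second term is at most $\frac43p\low_a(B)\le\frac4{3k}\sum_{x\in B}d_a(x)$.
\item Since $qp\le\frac12$, the third term is at most $\frac12(d(a)-\low_a(B))$.
\end{itemize}
Hence $c(E(B))+\min\{\low_a(B),\chi(B)\}\le\Phi_a(B)$, and the lemma follows. \qed

\end{document}
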